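\documentclass[reqno,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Cohesive fracture as surface damage]{Cohesive fracture as surface damage: quasi-static evolutions with elastic unloading and a free crack path}
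\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the cohesive model of Camacho, Ortiz and Pandolfi, a crack follows a softening law when it opens and unloads linearly towards the origin when it closes. We prove that this model has globally stable quasi-static evolutions when the crack path is unknown, in the antiplane setting, in every dimension and with no topological restriction. The result holds for every concave law with a positive activation energy and a Dini modulus of continuity. It also holds for a residual set of laws without activation energy. Following an idea of Bonhomme in one-dimensional damage, we describe the limit of the approximate evolutions by a non-decreasing effective compliance. Its monotonicity shows that unloading cannot amplify the energy hidden in microscopic branches of the crack, and a Gronwall argument on the crack surface shows that this energy is zero.
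\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irreversibility and unknown crack paths}
In the variational theory of fracture \cite{FM}, energy minimization selects the crack path. For brittle materials, the existence of quasi-static evolutions was proved in \cite{DT,FL,DFT}. For cohesive materials in the sense of Barenblatt \cite{Ba}, the surface energy depends on the opening, and one must also decide what happens when a crack closes (see \cite{BFM}). The energy may be fully dissipated, as a function of the maximal opening \cite{DZ} or of the cumulated one \cite{CLO}. The standard choice in computational mechanics \cite{CO,OP} is different: the traction returns linearly to zero, and part of the surface energy is recovered.

Models with such an unloading branch have been analysed when the crack is confined to a given interface \cite{CT,NS,NV}. Bonacini, Conti and Iurlano \cite{BCI} allow the cracks to choose their position in a one-dimensional bar, and they leave the higher-dimensional problem open. The difficulty is that approximate cracks can oscillate, branch or run side by side at a vanishing distance. They then merge into one surface which obeys a different law.

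The closest result to ours is due to Crismale and Friedrich \cite{CF}. They construct globally stable evolutions with a free crack path in any dimension, for a concave surface energy with an activation threshold. An energy with elastic unloading is strictly convex in the opening along the unloading branch. To our knowledge, no existence result with a free path was available for it in dimension $N\ge2$.

\subsection{Motivation and results}
Bonhomme \cite{Bo} studied the brittle damage evolutions of \cite{FG} in a bar, when the damage concentrates on vanishing sets. The static limit is Hencky plasticity, but the limit evolution is in general not plastic. She showed that the variable which inherits the irreversibility is the \emph{effective compliance}. It is non-decreasing in time, it relates strain and stress linearly, and its evolution law can be extracted afterwards from the limit of the energy balance. We apply this idea on the crack surface.

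Let $N\geq 2$, let $\Om\subset\R^N$ be a bounded Lipschitz open set, and let $\Om'$ be an open ball containing $\Ob$. A closed, possibly empty, part $\partial_f\Om$ of $\partial\Om$ is traction free. We set
$$\HH:=\HH^{N-1}\res(\Ob\setminus\partial_f\Om).$$
A \emph{load} is a bounded function $w\in W^{1,1}(0,T;H^1(\Om'))$. The admissible displacements at time $t$ are
$$\A(w(t)):=\{v\in SBV(\Om'):\ \nabla v\in L^2,\ v=w(t)\text{ a.e. in }\Om'\setminus\Om\}.$$
We write $[v]$ for the jump of $v$, extended by zero outside the jump set $J_v$.

A \emph{law} is a concave non-decreasing function $\phi:[0,\infty)\to[0,\infty)$, not constant on $(0,\infty)$, such that
\begin{equation}\label{eq:law}
\phi(0)=0,\qquad \lim_{s\searrow0}\phi(s)/s=\infty .
\end{equation}
Its \emph{activation energy} is $b:=\phi(0^+)\ge0$, and $\phi_0:=\phi-b\one_{(0,\infty)}$ is its continuous part. If $b>0$, the limit in \eqref{eq:law} is automatic, whatever the initial traction $\phi'(0^+)$. Define
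\begin{equation}\label{eq:g}
g(c):=\sup_{s\ge0}\Big\{\phi(s)-\frac{s^2}{2c}\Big\}\quad(0\le c\le\infty),\qquad\text{so that}\qquad \phi(s)=\min_{c}\Big\{\frac{s^2}{2c}+g(c)\Big\}.
\end{equation}
Here $0/0=s/\infty=0$ and $s/0=\infty$ for $s>0$. This is the half-quadratic duality of \cite{GR}. A \emph{compliance} is a Borel function $c:\Ob\to[0,\infty]$ such that the crack $\{c>0\}$ is countably $\HH^{N-1}$-rectifiable. Compliances are compared $\HH$-a.e. The total energy is
$$
\E(u,c):=\frac12\int_\Om|\nabla u|^2\,dx+\int\frac{[u]^2}{2c}\,d\HH+\int g(c)\,d\HH .
$$
The second term is stored in the crack, and the third is dissipated. In dimension one, a linear $\phi$ gives a linear $g$, which is the dissipation of the effective model of \cite{Bo}.

A \emph{quasi-static evolution} is a map $t\mapsto(u(t),c(t))$ with $u(t)\in\A(w(t))$ and $\nabla u\in L^\infty(0,T;L^2)$ which has the following properties.

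\smallskip\noindent\textbf{Initial Minimality:} $(u(0),c(0))$ minimizes $\E$ among all $v\in\A(w(0))$ and all compliances.

\smallskip\noindent\textbf{Monotonicity:} $c(r)\le c(t)$ for $r\le t$.

\smallskip\noindent\textbf{Global Stability:} $\E(u(t),c(t))\le\E(v,\hat c)$ for all $t$, all $v\in\A(w(t))$ and all $\hat c\ge c(t)$.

\smallskip\noindent\textbf{Energy Balance:} for all $t$,
$$\E(u(t),c(t))=\E(u(0),c(0))+\int_0^t\!\int_\Om\nabla u\cdot\nabla\dot w\,dx\,dr .$$

\begin{thm}\label{thm:main}
Let $\phi$ be a law such that
\begin{equation}\label{eq:activation}
b>0\qquad\text{and}\qquad \omega(s):=\int_0^s\frac{\phi_0(\rho)}{\rho}\,d\rho<\infty\quad\text{for } s>0 .
\end{equation}
For every load there exists a quasi-static evolution. Let $m(t)$ be its maximal opening, that is, the $\HH$-essential supremum of the family $\{|[u(r)]|:r\le t\}$. Then, for all $t\in[0,T]$:
\begin{enumerate}[label=\roman*.,leftmargin=*]
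\item Constitutive Equation: for all $z\in\A(0)$ with $\int [z]^2/c(t)\,d\HH<\infty$,
$$\int_\Om\nabla u(t)\cdot\nabla z\,dx+\int\frac{[u(t)][z]}{c(t)}\,d\HH=0 .$$
\item Secant Rule: the crack $\{c(t)>0\}=\{m(t)>0\}$ has finite measure, and $\HH$-a.e. on it
$$\phi'_+(m(t))\le \frac{m(t)}{c(t)}\le\phi'_-(m(t)).$$
\end{enumerate}
\end{thm}

For differentiable $\phi$, the traction is therefore $\phi'(m)[u]/m$, which is the rule of \cite{CO,OP}. The theorem covers Dugdale's law and the linear, bilinear and exponential softening laws, once an arbitrarily small activation energy is added to them.

The activation energy can be removed for most laws in the sense of Baire. Let $\B$ be the complete metric space of bounded, continuous, concave and non-decreasing functions on $[0,\infty)$ vanishing at $0$, with the uniform distance.

\begin{thm}\label{thm:generic}
There is a residual subset of $\B$, consisting of laws with $b=0$, such that for each of these laws and each load $w\in C^2([0,T]\times\overline{\Om'})$ there exists a quasi-static evolution.
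\end{thm}

In both theorems the evolution is a limit of the usual incremental scheme, and the bulk, stored and dissipated energies converge separately (Proposition \ref{prop:criterion}). Laws with $b=0$ and a finite slope at the origin are not covered; see Section \ref{sec:ccl}.

The proof does not pass to the limit in the maximal openings of the approximate solutions. We define the limit compliance as the squared opening divided by twice the limit density of stored energy. We then measure the energy in excess of what a single crack would need. Its growth is bounded by the excess itself times the increment of $\omega(m)$. Unloading and reloading contribute nothing, because the compliance is monotone. Hence the excess is zero.

As in \cite{CF}, convergence of the surface energies is proved before Global Stability, and we rely on an activation threshold. We also use the jump transfer theorem of \cite{FL}. Theorem \ref{thm:generic} follows by a category argument in the tradition of \cite{LY}.

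\subsection{Organization of the paper}
Section \ref{sec:notation} collects the tools. Section \ref{sec:discrete} introduces the effective compliance and the time-discrete model. Section \ref{sec:limit} constructs the limit evolution and reduces both theorems to one inequality. This inequality is proved under \eqref{eq:activation} in Section \ref{sec:balance}, and for generic laws in Section \ref{sec:generic}. Section \ref{sec:ccl} describes what remains open. Elementary facts on $g$ are proved in the Appendix.

\section{Notation and preliminaries}\label{sec:notation}

\noindent\textbf{Measures.} Weak-* convergence of finite measures on $\Ob$ is denoted by $\wto$. The \emph{density} of a measure on a countably rectifiable set $S$ is the density of its absolutely continuous part with respect to $\HH\res S$. If $D\ge f_j\HH$ for countably many $f_j\ge0$, then $D\ge(\sup_j f_j)\HH$. The norm of $L^2(\Om;\R^N)$ is $\|\cdot\|$.

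\medskip\noindent\textbf{Laws.} We write $\phi_n\to\phi$ if $\phi_n$ and $\phi$ are laws and the convergence is uniform on $[\e,\infty)$ for each $\e>0$. The activation energies need not converge. The objects $g_n$ and $\E_n$ are those associated with $\phi_n$. The minimum in \eqref{eq:g} is attained at the secant compliance $\gamma(s):=s/\phi'_+(s)$, with $\gamma(0):=0$. The function $g$ is strictly increasing and left-continuous (Lemma \ref{lem:g}).

\medskip\noindent\textbf{Functions of bounded variation.} We follow \cite{AFP}. We write $z_n\wto z$ in $SBV$ if these functions belong to $SBV(\Om')$, are uniformly bounded and jump only in $\Ob$, and if $z_n\to z$ and $\nabla z_n\wto\nabla z$ in $L^2(\Om')$.

If $\phi_n\to\phi$, then $\inf_n\phi_n$ satisfies \eqref{eq:law}, by concavity. Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP} and \eqref{eq:g} then give compactness: if $z_n$ is bounded in $L^\infty(\Om')$ and in $H^1(\Om'\setminus\Ob)$, and $\sup_n\E_n(z_n,c_n)<\infty$, a subsequence converges in the above sense.

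We need a local form of Ambrosio's lower semicontinuity theorem \cite{Am} which ignores small jumps.

\begin{lem}\label{lem:lsc}
Let $z_n\wto z$ in $SBV$, and let $\Gamma_n$ be Borel sets with $\int_{\Ob\setminus\Gamma_n}|[z_n]|\,d\HH\to0$. Let $\vartheta:\R\to[0,\infty)$ be even, subadditive and lower semicontinuous, with $\vartheta(0)=0$. If $\vartheta([z_n])\HH\res\Gamma_n\le\lambda_n\wto\lambda$, then $\lambda\ge\vartheta([z])\HH$.
\end{lem}

\begin{proof}
The functions $\vartheta_j(\rho):=\inf_{\rho'}\{\vartheta(\rho')+j|\rho-\rho'|\}$ are even, subadditive and $j$-Lipschitz, and they increase to $\vartheta$. For $\alpha\in\mathbb Q$ let $G:=\vartheta_j(\cdot-\alpha)$. Then $|[G(z_n)]|\le\min\{\vartheta([z_n]),j|[z_n]|\}$, and the chain rule gives
$$|DG(z_n)|\le j|\nabla z_n|\LL^N+j|[z_n]|\HH\res(\Ob\setminus\Gamma_n)+Cj\HH^{N-1}\res\partial_f\Om+\lambda_n .$$
Limits of the first term are absolutely continuous. Letting $n\to\infty$ and restricting to $J_z\setminus\partial_f\Om$, we find
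$$\lambda\ge|\vartheta_j(z^+-\alpha)-\vartheta_j(z^--\alpha)|\,\HH\res J_z .$$
Take the supremum over $\alpha$ and $j$.
\end{proof}

The next statement is a particular case of \cite[Theorem 2.1]{FL}.

\begin{thm}[Jump transfer]\label{thm:FL}
Let $\theta_n\wto\theta$ in $SBV$ with $\sup_n\HH^{N-1}(J_{\theta_n})<\infty$. Let $\eta\in SBV(\Om')$ satisfy $\nabla\eta\in L^2$ and $\HH^{N-1}(J_\eta)<\infty$. There exist $\eta_n\in SBV(\Om')$, equal to $\eta$ outside $\Ob$, such that $\eta_n\to\eta$ in $L^1$, $\nabla\eta_n\to\nabla\eta$ in $L^2$, and
$$\HH^{N-1}\big((J_{\eta_n}\setminus J_{\theta_n})\setminus(J_\eta\setminus J_\theta)\big)\to0 .$$
\end{thm}

\section{The time-discrete model}\label{sec:discrete}

Let $z\in SBV(\Om')$, let $K\ge0$ be a finite measure, and let $k$ be the density of $K$ on $J_z$. The \emph{effective compliance} of $(z,K)$ is
$$c[z,K]:=\frac{[z]^2}{2k}\ \text{ on }J_z,\qquad c[z,K]:=0\ \text{ elsewhere}.$$
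It is the compliance of a single crack which stores the energy $k$ at the opening $[z]$. It is positive $\HH$-a.e. on $J_z$, and
\begin{equation}\label{eq:K}
K\ge\frac{[z]^2}{2\hat c}\,\HH\qquad\text{whenever }\hat c\ge c[z,K].
\end{equation}
No microstructure produces this compliance more cheaply than a single crack.

\begin{lem}\label{lem:eff}
Let $\phi_n\to\phi$ and $z_n\wto z$ in $SBV$. Let $c_n$ be compliances such that
$$\frac{[z_n]^2}{2c_n}\HH\le K_n\wto K,\qquad g_n(c_n)\HH\wto D .$$
Then $D\ge g(c[z,K])\HH$.
\end{lem}

\begin{proof}
By \eqref{eq:g}, $\rho^2K_n+g_n(c_n)\HH\ge\phi_n(\rho|[z_n]|)\HH$ for all $\rho>0$. Apply Lemma \ref{lem:lsc} with $\Gamma_n=\Ob$ and $\vartheta=\inf_{n\ge j}\phi_n(\rho|\cdot|)$, and let $j\to\infty$. The density $d$ of $D$ on $J_z$ satisfies
$$d\ge\phi(\rho|[z]|)-\rho^2k=\phi(\rho|[z]|)-\frac{(\rho[z])^2}{2c[z,K]} .$$
The supremum over rational $\rho>0$ is $g(c[z,K])$.
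\end{proof}

Fix a law, a load with $|w|\le L$, and $\ell\in\N$. Let $t_i:=iT2^{-\ell}$ and $\Delta_iw:=w(t_i)-w(t_{i-1})$. A \emph{discrete evolution of level $\ell$} is a family $(u^i,c^i)$, $0\le i\le 2^\ell$, such that $|u^i|\le L$ and
\begin{equation}\label{eq:incr}
(u^i,c^i)\in\operatorname{argmin}\{\E(v,\hat c):\ v\in\A(w(t_i)),\ \hat c\ge c^{i-1}\},\qquad c^{-1}:=0 .
\end{equation}

\begin{prop}\label{prop:discrete}
Discrete evolutions exist. Set $\E^i:=\E(u^i,c^i)$ and $\Theta^i:=\int g(c^i)\,d\HH+\int_0^{t_i}\|\nabla\dot w\|\,dr$. Then $\E^i\le C$,
\begin{multline}\label{eq:twosided}
\int_\Om\nabla u^i\cdot\nabla\Delta_iw\,dx-\frac12\|\nabla\Delta_iw\|^2\le\E^i-\E^{i-1}\\
\le\int_\Om\nabla u^{i-1}\cdot\nabla\Delta_iw\,dx+\frac12\|\nabla\Delta_iw\|^2,
\end{multline}
and
\begin{equation}\label{eq:time}
\|\nabla u^j-\nabla u^i\|^2\le C(\Theta^j-\Theta^i)\qquad\text{for } i\le j .
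\end{equation}
The constant depends only on a bound for $w$ in $W^{1,1}(0,T;H^1)$.
\end{prop}

\begin{proof}
Let $(v_n,\hat c_n)$ be a minimizing sequence in \eqref{eq:incr}. Truncation does not increase the energy, so we may take $|v_n|\le L$. Along a subsequence, $v_n\wto v$ in $SBV$, $\frac{[v_n]^2}{2\hat c_n}\HH\wto K$ and $g(\hat c_n)\HH\wto D\ge g(c^{i-1})\HH$. By \eqref{eq:K} and Lemma \ref{lem:eff}, the pair $(v,\max\{c^{i-1},c[v,K]\})$ is a minimizer.

Comparison with $(w(t_i),c^i)$ gives $\|\nabla u^i\|\le\|\nabla w(t_i)\|$. Testing step $i$ with $(u^{i-1}+\Delta_iw,c^{i-1})$ and step $i-1$ with $(u^i-\Delta_iw,c^i)$ gives \eqref{eq:twosided}. Hence $|\E^j-\E^i|\le C\int_{t_i}^{t_j}\|\nabla\dot w\|\,dr$. Also $\E^0\le\frac12\|\nabla w(0)\|^2$, so the energies are bounded.

Finally, $u^j$ minimizes the quadratic form $Q^j(v):=\E(v,c^j)-\int g(c^j)\,d\HH$ on $\A(w(t_j))$. Since $c^j\ge c^i$, we have $Q^j\le Q^i$. With $v:=u^i+w(t_j)-w(t_i)$, we obtain
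\begin{align*}
\tfrac12\|\nabla v-\nabla u^j\|^2&\le Q^j(v)-Q^j(u^j)\\
&\le Q^i(u^i)-Q^j(u^j)+C\int_{t_i}^{t_j}\|\nabla\dot w\|\,dr\le C(\Theta^j-\Theta^i).
\end{align*}
This implies \eqref{eq:time}.
\end{proof}

\section{The limit quasi-static evolution}\label{sec:limit}

\subsection{Compactness and the effective compliance}\label{sub:setting}
In view of Theorem \ref{thm:generic}, we let the data vary. Let $\phi_n\to\phi$, let $w_n\to w$ in $W^{1,1}(0,T;H^1(\Om'))$ with $|w_n|\le L$, and let $\ell_n\to\infty$. Let $(u_n(t),c_n(t))$ be a discrete evolution of level $\ell_n$ for $(\phi_n,w_n)$, extended as a constant on each $[t_i,t_{i+1})$. Let $I$ be the set of dyadic multiples of $T$ in $[0,T]$.

We pass to a diagonal subsequence along which, for every $t\in I$, the energies $\E_n(u_n(t),c_n(t))$ converge to some $\W(t)$ and
\begin{equation}\label{eq:limits}
u_n(t)\wto u(t)\text{ in }SBV,\qquad \frac{[u_n(t)]^2}{2c_n(t)}\HH\wto K_t,\qquad g_n(c_n(t))\HH\wto D_t .
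\end{equation}
For all $t\in[0,T]$ we define
\begin{equation}\label{eq:c}
c(t):=\sup_{r\in I,\ r\le t}c[u(r),K_r],\qquad \Gamma(t):=\bigcup_{r\in I,\ r\le t}J_{u(r)} .
\end{equation}
Thus $c$ is non-decreasing, and $\{c(t)>0\}=\Gamma(t)$ up to an $\HH$-null set.

For $r\le t$ in $I$ we have $c_n(r)\le c_n(t)$, so Lemma \ref{lem:eff} applies to $(u_n(r),c_n(t))$ with $K=K_r$. Taking the supremum over $r$, and using \eqref{eq:K}, we get
\begin{equation}\label{eq:lower}
D_t\ge g(c(t))\HH,\qquad K_t\ge\frac{[u(t)]^2}{2c(t)}\HH,\qquad \E(u(t),c(t))\le\W(t)\qquad(t\in I).
\end{equation}
For $t\notin I$, we choose $r_j\in I$ with $r_j\nearrow t$ such that $u(r_j)$ converges weakly in $SBV$, and we call the limit $u(t)$.

\subsection{The upper energy bound}

\begin{prop}\label{prop:upper}
The map $t\mapsto\nabla u(t)\in L^2(\Om;\R^N)$ is bounded, and it is continuous outside a countable set. The formula
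\begin{equation}\label{eq:W}
\W(t)=\W(0)+\int_0^t\!\int_\Om\nabla u\cdot\nabla\dot w\,dx\,dr
\end{equation}
holds on $I$. If $\W$ is extended by this formula, then $\E(u(t),c(t))\le\W(t)$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
The function $\Theta(t):=D_t(\Ob)+\int_0^t\|\nabla\dot w\|\,dr$ is non-decreasing on $I$. Let $t\notin I$ be a point where its one-sided limits agree, and let $r<t<r'$ with $r,r'\in I$. By \eqref{eq:time} and lower semicontinuity, the quantities
$$\sup_{r<\tau<r'}\|\nabla u(\tau)-\nabla u(r)\|^2,\qquad \limsup_n\sup_{r<\tau<r'}\|\nabla u_n(\tau)-\nabla u_n(r)\|^2$$
are at most $C(\Theta(r')-\Theta(r))$. Hence $\nabla u$ is continuous at $t$, and $\nabla u_n(\tau_n)\wto\nabla u(t)$ whenever $\tau_n\to t$. Summing \eqref{eq:twosided} and using dominated convergence gives \eqref{eq:W}.

Let now $t\notin I$ be arbitrary, and let $K$ be a weak-* cluster point of $\frac{[u(r_j)]^2}{2c(r_j)}\HH$. Since $g(c(r_j))\nearrow g(c(t))$, Lemma \ref{lem:eff} gives $g(c[u(t),K])\le g(c(t))$. Thus $c[u(t),K]\le c(t)$. By \eqref{eq:K} and \eqref{eq:lower}, $\E(u(t),c(t))\le\lim_j\W(r_j)=\W(t)$.
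\end{proof}

\subsection{A sufficient condition} Set
$$\V(t):=\inf\{\E(v,\hat c):\ v\in\A(w(t)),\ \hat c\ge c(t)\}.$$

\begin{prop}\label{prop:criterion}
Suppose that $\phi_n=\phi$ and $w_n=w$ for all $n$, and that
\begin{equation}\label{eq:criterion}
\W(t)\le\V(t)\qquad\text{for all } t\in I .
\end{equation}
Then $(u,c)$ is a quasi-static evolution. For $t\in I$, equality holds throughout \eqref{eq:lower}, and $\nabla u_n(t)\to\nabla u(t)$ strongly in $L^2$.
\end{prop}

\begin{proof}
Let $t\in[0,T]$, $v\in\A(w(t))$ and $\hat c\ge c(t)$. For $r\in I$ with $r\le t$ we have $\W(r)\le\E(v-w(t)+w(r),\hat c)$. Letting $r\to t$ shows that \eqref{eq:criterion} holds at all times. By Proposition \ref{prop:upper},
$$\V(t)\le\E(u(t),c(t))\le\W(t)\le\V(t).$$
This is Global Stability together with the Energy Balance. Initial Minimality holds because $\W(0)$ is the minimum in \eqref{eq:incr} for $i=0$. Each of the three energies is lower semicontinuous and their sum converges, so each converges.
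\end{proof}

\section{Energy Balance and Global Stability}\label{sec:balance}

In this section the limit law $\phi$ satisfies \eqref{eq:activation}, while the laws $\phi_n$ are arbitrary. We prove \eqref{eq:criterion}.

\subsection{The excess of area}
By Lemma \ref{lem:g}, there are $\kappa_n\searrow0$ such that
\begin{equation}\label{eq:gn}
g-\kappa_n\le g_n\le g+\kappa_n\quad\text{on }[\kappa_n,\infty].
\end{equation}
Let $\Gamma_n(t):=\{c_n(t)\ge\kappa_n\}$. Since $g\ge b$ on $(0,\infty]$, the sets $\Gamma(t)$ and, for large $n$, $\Gamma_n(t)$ have bounded measure. Along a further subsequence, $\HH\res\Gamma_n(t)\wto A_t$ for all $t\in I$. Let $a_t$ and $d_t$ be the densities of $A_t$ and $D_t$ on $\Gamma(t)$, and let $k_r$ be the density of $K_r$ on $J_{u(r)}$.

\begin{lem}\label{lem:area}
For $r\le t$ in $I$,
\begin{equation}\label{eq:small}
\int_{\Ob\setminus\Gamma_n(t)}|[u_n(r)]|\,d\HH\to0 .
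\end{equation}
Moreover, $\HH$-a.e. on $\Gamma(t)$,
\begin{equation}\label{eq:area}
a_t\ge1,\qquad d_t\ge g(c(t))+b(a_t-1).
\end{equation}
\end{lem}

\begin{proof}
Let $s_n:=|[u_n(r)]|$ and $\delta>0$. Distinguishing $s_n\le\delta$ from $s_n>\delta$, we have outside $\Gamma_n(t)$
$$s_n\le\frac{\delta}{\phi_n(\delta)}\,\phi_n(s_n)+\frac{2\kappa_n}{\delta}\,\frac{s_n^2}{2c_n(r)} .$$
So the upper limit in \eqref{eq:small} is at most $C\delta/b$, and \eqref{eq:small} follows. Lemma \ref{lem:lsc} with $\vartheta=\one_{\R\setminus\{0\}}$ gives $a_t\ge1$ on $J_{u(r)}$.

For $\rho>0$, on $\Gamma_n(t)$,
$$\rho^2\frac{s_n^2}{2c_n(r)}+g_n(c_n(t))-(b-\kappa_n)\ge\phi_0(\rho s_n).$$
Lemma \ref{lem:lsc} yields $\rho^2k_r+d_t-ba_t\ge\phi(\rho|[u(r)]|)-b$ on $J_{u(r)}$. Optimizing in $\rho$ and then in $r$ gives \eqref{eq:area}.
\end{proof}

\subsection{Transfer of the opening}
Fix $t\in I$ and a bounded $v\in\A(w(t))$ with $\HH(J_v)<\infty$. A \emph{competitor sequence} is a sequence $(v_n,\hat c_n)$, defined along some subsequence, such that
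$$v_n\in\A(w(t)),\qquad v_n\to v\ \text{ in } L^2,\qquad \hat c_n\ge c_n(t),$$
and such that the measures
$$\frac12|\nabla v_n|^2\LL^N\res\Om+\Big(\frac{[v_n]^2}{2\hat c_n}+g_n(\hat c_n)\Big)\HH$$
converge weakly-*. Their limit is the \emph{cost} of the sequence.

\begin{lem}\label{lem:glue}
Let $\lambda_1,\dots,\lambda_J$ be the costs of competitor sequences $(v_n^j,\hat c_n^j)$ defined along a common subsequence. For every Borel partition $(B_j)$ of $\Ob$, we have $\W(t)\le\sum_j\lambda_j(B_j)$.
\end{lem}

\begin{proof}
Given $\e>0$, choose compact sets $F_j\subset B_j$ with $\sum_i\lambda_i(\Ob\setminus\bigcup_jF_j)\le\e$. Let $(\chi_j)$ be a smooth partition of unity on $\overline{\Om'}$ such that $\operatorname{supp}\chi_j$ misses $F_i$ for $i\ne j$. Set
$$v_n:=\sum_j\chi_jv_n^j,\qquad \hat c_n(x):=\max\{\hat c_n^j(x):\chi_j(x)>0\}.$$
Then $\nabla v_n-\sum_j\chi_j\nabla v_n^j\to0$ in $L^2$. By convexity of the square,
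$$\limsup_n\E_n(v_n,\hat c_n)\le\sum_j\lambda_j(\operatorname{supp}\chi_j)\le\sum_j\lambda_j(B_j)+\e .$$
For large $n$, the time $t$ is a node and $(v_n+w_n(t)-w(t),\hat c_n)$ is admissible in \eqref{eq:incr}. Hence the left-hand side is at least $\W(t)$.
\end{proof}

The next estimate is the core of the proof. We open the approximate crack elastically up to an amplitude $\bar s$ of our choice, and let it soften beyond $\bar s$. Only the second stage pays for the excess of area.

\begin{prop}\label{prop:transfer}
Let $s:=|[v]|$, and let $\bar s$ be a Borel function with $0\le\bar s\le s$ and $\bar s=0$ outside $\Gamma(t)$. Define $\Lambda:=\frac12|\nabla v|^2\LL^N\res\Om+D_t+\Psi\HH$, where
$$
\Psi:=\frac{\bar s^2}{2c(t)}+\phi(s)-\phi(\bar s)+2(a_t-1)\big(\omega(s)-\omega(\bar s)\big)\one_{\{\bar s>0\}} .
$$
Then, for every Borel set $B\subset\Ob$ and every cost $\lambda$,
\begin{equation}\label{eq:transfer}
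\W(t)\le\Lambda(B)+\lambda(\Ob\setminus B).
\end{equation}
In particular $\W(t)\le\Lambda(\Ob)$.
\end{prop}

\begin{proof}
We start from the subsequence which defines $\lambda$ and refine it finitely many times.

\smallskip\noindent\emph{Step 1: reduction to small pieces.} Take $v_n=v$, and take for $\hat c_n$ the maximum of $c_n(t)$ and the secant compliance of $\phi_n$ at $s$. This sequence has a cost
$$\lambda_0\le\tfrac12|\nabla v|^2\LL^N\res\Om+D_t+\phi(s)\HH .$$
The right-hand side agrees with $\Lambda$ on $\{\bar s=0\}$. It remains to treat $\Sigma:=B\cap\{\bar s>0\}$.

Fix $\e>0$. Remove from $\Sigma$ an $\HH$-null set, so that $D_t$, $A_t$ and all the $K_r$ are absolutely continuous with respect to $\HH$ on what is left. By \eqref{eq:c}, we can split almost all of $\Sigma$ into countably many Borel pieces with the following property. For each piece there are $r\in I\cap[0,t]$ and $s_0>0$ such that, on the piece,
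\begin{equation}\label{eq:piece}
|[u(r)]|\ge s_0,\qquad c(t)\ge s_0,\qquad \frac{k_r}{[u(r)]^2}\le\frac1{2c(t)}+\e .
\end{equation}
Set $z:=u(r)-w(r)$, and orient the piece so that $z^+>z^-$. Subdivide it so that $z^\pm$, $v^\pm$ and $\bar s$ oscillate by at most $\delta$ on each part. The number $\delta=\delta(\e,s_0)>0$ is chosen in Step 3.

We claim that for every compact subset $F$ of such a part, with $\HH(F)>0$, there is a competitor sequence whose cost satisfies
\begin{equation}\label{eq:claim}
\lambda_F(F)\le\Lambda(F)+C_0\,\e\,A_t(F),\qquad C_0:=1+4\|v\|_\infty^2 .
\end{equation}
Granting this, choose finitely many disjoint sets $F$ of this kind which cover $\Sigma$ up to $\HH$-measure $\e$. Apply Lemma \ref{lem:glue} with $\lambda_F$ on each $F$, with $\lambda_0$ on the rest of $B$, and with $\lambda$ outside $B$. We obtain \eqref{eq:transfer} up to the error $\e(C_0A_t(\Ob)+\phi(2\|v\|_\infty))$, and we let $\e\to0$.

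\smallskip\noindent\emph{Step 2: the competitor.} In Steps 2 and 3, constants may depend on $s_0$ and $\|v\|_\infty$, but not on $\delta$ or $n$. Fix $x_0\in F$ and set
$$\alpha:=z^-(x_0),\quad \beta:=z^+(x_0),\quad p:=v^-(x_0),\quad q:=v^+(x_0),$$
and $s_*:=|q-p|$, $\bar s_*:=\bar s(x_0)$. Write $\Gamma_n:=\Gamma_n(t)$ and $z_n:=u_n(r)-w_n(r)$. Let $f_n$ and $f$ be the truncations to $[0,1]$ of $\frac{z_n-\alpha}{\beta-\alpha}$ and $\frac{z-\alpha}{\beta-\alpha}$. They are equal to the same constant outside $\Om$, and
$$|[f_n]|\le y_n:=\min\Big\{\frac{|[z_n]|}{\beta-\alpha},1\Big\}.$$

For $\tau\in(0,1)$, consider the piecewise constant functions
$$\theta_n:=\delta\lfloor f_n/\delta+\tau\rfloor,\qquad \theta:=\delta\lfloor f/\delta+\tau\rfloor .$$
They differ from $f_n$ and $f$ by at most $\delta$. The coarea formula and \eqref{eq:small} give, for each open set $O\subset\Om'$,
$$\limsup_n\int_0^1\HH\big(O\cap J_{\theta_n}\setminus\Gamma_n\big)\,d\tau\le\frac C\delta\,\LL^N(O)^{1/2}.$$
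We use this for $\Om'$ and for a neighbourhood $O$ of $F$ with small volume, and we apply Fatou's lemma to a weighted sum of the two integrands. This provides a set of $\tau$ of positive measure for which, along a subsequence,
\begin{equation}\label{eq:coarea}
\sup_n\HH^{N-1}(J_{\theta_n})<\infty,\qquad \HH\big(O\cap J_{\theta_n}\setminus\Gamma_n\big)\le\delta\,\HH(F).
\end{equation}
We fix such a $\tau$ with $\LL^N(\{f/\delta+\tau\in\mathbb Z\})=0$. Then $\theta_n\wto\theta$ in $SBV$.

On $F$ we have $|\theta^-|+|\theta^+-1|\le C\delta$. So $F\subset J_\theta$ up to a null set if $\delta$ is small, and both traces on $F$ of
$$\zeta:=v-p-(q-p)\theta$$
are bounded by $C_1\delta$. Let $\eta$ be the truncation of $\zeta$ to $[-C_1\delta,C_1\delta]$. Then $\HH(F\cap J_{\zeta-\eta})=0$. Let $\eta_n$ be given by Theorem \ref{thm:FL} and truncated to the same interval. Define
$$v_n:=p+(q-p)\theta_n+\eta_n+(\zeta-\eta).$$
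Then $v_n\in\A(w(t))$, $v_n\to v$ in $L^2$, and $|\nabla v_n|^2$ is equi-integrable.

The exceptional sets
$$E_n:=(J_{\theta_n}\setminus\Gamma_n)\cup(J_{\eta_n}\setminus J_{\theta_n})\cup J_{\zeta-\eta}$$
have bounded measure. Up to a set of vanishing measure, the last two lie in a fixed set which is essentially disjoint from $F$. By \eqref{eq:coarea}, every weak-* limit of $\HH\res E_n$ therefore gives $F$ a mass of at most $\delta\HH(F)$. Outside $E_n$ we have
$$|[v_n]|\le(s_*y_n+C_2\delta)\one_{\Gamma_n}.$$
We set
$$\hat c_n:=\begin{cases}\max\{c_n(t),1\}&\text{on }E_n,\\ \max\{c_n(t),\gamma(s_*y_n+C_2\delta)\}&\text{on }\Gamma_n\setminus E_n,\\ c_n(t)&\text{elsewhere.}\end{cases}$$

\smallskip\noindent\emph{Step 3: its cost.} Let $h(y):=\phi_0(s_*y)-\phi_0(\bar s_*y)$. Apply \eqref{eq:increment} with $s_1=\bar s_*y_n$ and $s_2=s_*y_n+C_2\delta$. Using also \eqref{eq:gn}, the subadditivity of $\phi_0$ and $c_n(r)\le c_n(t)$, we get
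\begin{multline}\label{eq:pointwise}
\frac{[v_n]^2}{2\hat c_n}+g_n(\hat c_n)\le g_n(c_n(t))+\frac{\bar s_*^2}{(\beta-\alpha)^2}\,\frac{[z_n]^2}{2c_n(r)}\\
+\big(h(y_n)+\phi_0(C_2\delta)+2\kappa_n\big)\one_{\Gamma_n}+C\one_{E_n}.
\end{multline}

We need an \emph{upper} bound for a weak-* limit $\pi$ of $h(y_n)\HH\res\Gamma_n$. For $0<y\le1$, concavity gives $y\phi_0'(y\rho)\le\phi_0(\rho)/\rho$. Hence
$$0\le h\le H:=\omega(s_*)-\omega(\bar s_*)\quad\text{on }[0,1].$$
Define $\vartheta(0):=0$ and $\vartheta(\rho):=2H-h(\min\{|\rho|/(\beta-\alpha),1\})$ for $\rho\ne0$. This function is subadditive, because its values away from $0$ lie in $[H,2H]$. Lemma \ref{lem:lsc} gives $2HA_t-\pi\ge\vartheta([z])\HH$. On $F$ this reads
$$\pi\le\big(h(y)+2H(a_t-1)\big)\HH,\qquad y:=\min\Big\{\frac{[z]}{\beta-\alpha},1\Big\}.$$

The limit of the bulk energy does not charge $F$. From \eqref{eq:pointwise} and \eqref{eq:piece}, the cost $\lambda_F$ is absolutely continuous on $F$, with density at most
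$$d_t+\frac{\bar s_*^2[z]^2}{(\beta-\alpha)^2}\Big(\frac1{2c(t)}+\e\Big)+h(y)+2H(a_t-1)+\phi_0(C_2\delta)a_t ,$$
apart from a measure of mass at most $C\delta\HH(F)$. On $F$ we have
$$|s-s_*|+|\bar s-\bar s_*|+\Big|\frac{[z]}{\beta-\alpha}-1\Big|\le C\delta,\qquad c(t)\ge s_0,\qquad a_t\ge1 .$$
The functions $\phi_0$ and $\omega$ are uniformly continuous on bounded intervals, and $\phi_0(s)-\phi_0(\bar s)=\phi(s)-\phi(\bar s)$ since $\bar s>0$. So \eqref{eq:claim} holds once $\delta$ is small in terms of $\e$ and $s_0$.
\end{proof}

\subsection{The excess of energy vanishes}
Set $m(t):=\sup\{|[u(r)]|:r\in I,\ r\le t\}\le2L$. We shall see that this is the maximal opening of Theorem \ref{thm:main}.

\begin{prop}\label{prop:excess}
For all $t\in I$ we have $D_t=g(c(t))\HH$ and, $\HH$-a.e. on $\Gamma(t)$,
\begin{equation}\label{eq:secant}
a_t=1,\qquad g(c(t))+\frac{m(t)^2}{2c(t)}=\phi(m(t)).
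\end{equation}
\end{prop}

\begin{proof}
Fix $\ell\in\N$, and let $t_i:=iT2^{-\ell}$ and $m_i:=\max_{j\le i}|[u(t_j)]|$. The \emph{excess of energy} is the measure
$$Y_i:=D_{t_i}+\Big(\frac{m_i^2}{2c(t_i)}-\phi(m_i)\Big)\HH .$$
It is finite by \eqref{eq:lower}. By \eqref{eq:g} and \eqref{eq:area},
\begin{equation}\label{eq:Ypos}
Y_i\ge b(a_{t_i}-1)\HH\res\{m_i>0\}\ge0 .
\end{equation}
Testing the first incremental problem with $u(0)+w_n(0)-w(0)$ and its secant compliance gives
$$\W(0)\le\tfrac12\|\nabla u(0)\|^2+\int\phi(m_0)\,d\HH .$$
On the other hand $\W(0)\ge\frac12\|\nabla u(0)\|^2+(K_0+D_0)(\Ob)$. With \eqref{eq:lower}, this shows that $Y_0=0$.

For $i\ge1$, we apply Proposition \ref{prop:transfer} at time $t_{i-1}$ with
$$v:=u(t_i)-\Delta_iw,\qquad s=|[u(t_i)]|,\qquad \bar s:=\min\{s,m_{i-1}\}.$$
A subsequence of $(u_n(t_i)-w_n(t_i)+w(t_{i-1}),c_n(t_i))$ is a competitor sequence. Its cost $\lambda$ satisfies
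$$\lambda\ge\tfrac12|\nabla v|^2\LL^N\res\Om+K_{t_i}+D_{t_i},\qquad \lambda(\Ob)=\W(t_{i-1})+e_i,$$
where
$$e_i:=\W(t_i)-\W(t_{i-1})-\int_\Om\nabla u(t_i)\cdot\nabla\Delta_iw\,dx+\frac12\|\nabla\Delta_iw\|^2 .$$
By \eqref{eq:transfer}, $(\lambda-\Lambda)(B)\le e_i$ for every Borel set $B$. So $R_i:=(\lambda-\Lambda)^+$ has mass at most $e_i$, and
$$D_{t_i}+\frac{s^2}{2c(t_i)}\HH\le D_{t_{i-1}}+\Psi\HH+R_i .$$
The unordered pairs $\{\bar s,m_i\}$ and $\{s,m_{i-1}\}$ coincide. The last inequality can therefore be rewritten as
\begin{multline}\label{eq:key}
Y_i\le Y_{i-1}+\frac{m_{i-1}^2-\bar s^2}{2}\Big(\frac1{c(t_i)}-\frac1{c(t_{i-1})}\Big)\HH\res\{m_{i-1}>0\}\\
+2(a_{t_{i-1}}-1)\big(\omega(m_i)-\omega(m_{i-1})\big)\HH\res\{\bar s>0\}+R_i .
\end{multline}
The second term on the right is non-positive, because the effective compliance is non-decreasing. By \eqref{eq:Ypos},
$$Y_i\le\Big(1+\frac2b\big(\omega(m_i)-\omega(m_{i-1})\big)\Big)Y_{i-1}+R_i .$$
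We iterate this inequality between measures. At each point, the increments of $\omega(m_i)$ add up to at most $\omega(2L)$. Hence
$$Y_i(\Ob)\le e^{2\omega(2L)/b}\sum_{j=1}^{2^\ell}e_j .$$
By Proposition \ref{prop:upper} and dominated convergence, the sum tends to $0$ as $\ell\to\infty$.

Now fix $t\in I$, and let $\ell\to\infty$ with $t_i=t$. Then $m_i\nearrow m(t)$. The measure $Y_i$ is the sum of the two non-negative measures
$$D_t-g(c(t))\HH\qquad\text{and}\qquad\Big(g(c(t))+\frac{m_i^2}{2c(t)}-\phi(m_i)\Big)\HH .$$
The first one must vanish, and then $a_t=1$ by \eqref{eq:area}. Fatou's lemma, applied to the second one, completes \eqref{eq:secant}.
\end{proof}

\begin{prop}\label{prop:stable}
In the setting of Section \ref{sub:setting}, if the limit law satisfies \eqref{eq:activation}, then \eqref{eq:criterion} holds.
\end{prop}

\begin{proof}
Let $t\in I$, $v\in\A(w(t))$ and $\hat c\ge c(t)$ with $\E(v,\hat c)<\infty$. We may assume that $v$ is bounded, and $\HH(J_v)<\infty$ because $b>0$. Apply Proposition \ref{prop:transfer} with $\bar s:=\min\{s,m(t)\}$. By Proposition \ref{prop:excess},
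$$\W(t)\le\frac12\|\nabla v\|^2+\int\Big(g(c(t))+\frac{\bar s^2}{2c(t)}+\phi(s)-\phi(\bar s)\Big)\,d\HH .$$
Where $s\ge m(t)$, the integrand equals $\phi(s)$, which is at most $\frac{s^2}{2\hat c}+g(\hat c)$. Where $s<m(t)$, it equals
$$\phi(m(t))-\frac{m(t)^2-s^2}{2c(t)}\le\phi(m(t))-\frac{m(t)^2-s^2}{2\hat c}\le\frac{s^2}{2\hat c}+g(\hat c).$$
Hence $\W(t)\le\E(v,\hat c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\phi_n=\phi$ and $w_n=w$. By Propositions \ref{prop:stable} and \ref{prop:criterion}, $(u,c)$ is a quasi-static evolution. Assertion i is the Euler--Lagrange equation of Global Stability with $\hat c=c(t)$.

For $t\notin I$, we have $|[u(r_j)]|\le m(t)$. Lemma \ref{lem:lsc} with $\vartheta=|\cdot|$ then gives $|[u(t)]|\le m(t)$. So $m(t)$ is the maximal opening over all earlier times. The second identity in \eqref{eq:secant} extends to $t\notin I$ by monotone convergence. It says that $m(t)$ maximizes $s\mapsto\phi(s)-s^2/(2c(t))$, which is assertion ii.
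\end{proof}

\section{Laws without activation energy}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The sets $\{\psi\in\B:\sup_{s>0}\psi(s)/s>j\}$ are open and dense. So the laws form a residual subset of $\B$.

Fix $M\in\N$ and $t\in I$. Call a law $\psi\in\B$ \emph{bad} if, for some load with $\|w\|_{C^2}\le M$, some limit of discrete evolutions with the fixed data $(\psi,w)$ satisfies
$$\V(t)<\W(t)-1/M .$$
By Proposition \ref{prop:criterion}, it suffices to show that the bad laws are nowhere dense, for each of the countably many pairs $(M,t)$.

Suppose that they are dense in an open ball of $\B$. This ball contains a non-constant Lipschitz function $\psi$. Let $\phi:=\psi+b\one_{(0,\infty)}$, with $b>0$ so small that the functions $s\mapsto\min\{ns,\phi(s)\}$ lie in the ball for large $n$. The law $\phi$ satisfies \eqref{eq:activation}. Choose bad laws $\phi_n$ within distance $1/n$ of these functions. Then $\phi_n\to\phi$ in the sense of Section \ref{sec:notation}.

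Let $w_n$ and $(u^{(n)},K^{(n)},c^{(n)},\W^{(n)})$ be the load and the limit objects which make $\phi_n$ bad. We may assume that $w_n\to w$ in $C^1$. The bounds of Proposition \ref{prop:discrete} do not depend on the law. Hence the families $(u^{(n)}(r),K^{(n)}_r,\W^{(n)}(r))_{r\in I}$ lie in a countable product of bounded sets, which is metrizable for the $L^2$, weak-* and usual topologies. For each $n$, choose a discrete evolution for $(\phi_n,w_n)$, of level at least $n$, whose corresponding family is within distance $1/n$.

Along a subsequence, these discrete evolutions have a limit $(u,K,c,\W)$ as in Section \ref{sub:setting}. Thus, for all $r\in I$,
$$u^{(n)}(r)\wto u(r)\text{ in }SBV,\qquad K^{(n)}_r\wto K_r,\qquad \W^{(n)}(r)\to\W(r).$$
Since $\phi_n$ is bad, there are $v_n\in\A(w_n(t))$ and $\hat c_n\ge c^{(n)}(t)$ with $|v_n|\le M$ and
$$\E_n(v_n,\hat c_n)\le\W^{(n)}(t)-1/M .$$
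We may assume that $v_n\wto v$ in $SBV$, $\frac{[v_n]^2}{2\hat c_n}\HH\wto\hat K$ and $g_n(\hat c_n)\HH\wto\hat D$. Lemma \ref{lem:eff} gives $\hat D\ge g(c[v,\hat K])\HH$.

For $r\in I\cap[0,t]$, \eqref{eq:K} gives $\frac{[u^{(n)}(r)]^2}{2\hat c_n}\HH\le K^{(n)}_r$. So the same lemma also gives $\hat D\ge g(c[u(r),K_r])\HH$. Therefore $\hat c:=\max\{c(t),c[v,\hat K]\}$ satisfies $\hat D\ge g(\hat c)\HH$, and
$$\V(t)\le\E(v,\hat c)\le\W(t)-1/M .$$
This contradicts Proposition \ref{prop:stable}.
\end{proof}

\section{Concluding remarks}\label{sec:ccl}
The linearity of the unloading branch is what makes \eqref{eq:key} work. A single monotone quantity governs the response at all openings below the maximal one. As a result, we never need a bound on the number of loading cycles or on the time variation of $[u]$.

The laws of Theorem \ref{thm:generic} have infinite slope at the origin, and the proof does not exhibit any of them. Existence for a prescribed smooth law with $b=0$ remains open. For such laws the set of quasi-static evolutions need not be closed, as the following one-dimensional example shows.

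Take a bar of length $l<1$ with elongation $t\in[0,1]$. Let $\phi(s)=s-s^2/2$ for $s\le1$ and $\phi(s)=1/2$ afterwards, so that $g(c)=c/(2+2c)$. Put two cracks at distinct points, each with compliance $c(t)=(t-l)^+/(2-t)$. Since $g$ is concave, adding a total compliance $h\ge0$ leads at best to the energy
$$F(h)=\frac{t^2}{2(l+2c+h)}+g(c+h)+g(c).$$
One has $F'(h)\ge0$, because $t\le(l+2c+h)/(1+c+h)$, and $F'(0)=0$ when $t>l$. So this is a quasi-static evolution. When the two points merge, the limit is one crack of compliance $2c$ under the traction $1/(1+c)$, for $t>l$. This exceeds the threshold $1/(1+2c)$ of such a crack, so the limit is not stable. A proof for all Barenblatt laws would need a selection principle which rules out this doubling.

\section{Appendix}

\begin{lem}\label{lem:g}
Let $\phi$ be a law.
\begin{enumerate}[label=\roman*.,leftmargin=*]
\item The function $g$ is strictly increasing and left-continuous on $[0,\infty]$, with $g(0)=0$ and $g\ge b$ on $(0,\infty]$. The minimum in \eqref{eq:g} is attained at $\gamma(s)$.
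\item If $c>0$, $0\le s_1\le s_2$ and $\hat c:=\max\{c,\gamma(s_2)\}$, then
\begin{equation}\label{eq:increment}
\frac{s_2^2}{2\hat c}+g(\hat c)\le\frac{s_1^2}{2c}+g(c)+\phi_0(s_2)-\phi_0(s_1).
\end{equation}
\item If $\phi_n\to\phi$, then \eqref{eq:gn} holds for large $n$, with some $\kappa_n\searrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
i. The function $g$ is a supremum of non-decreasing functions which are continuous on $(0,\infty]$, so it is left-continuous. Letting $s\searrow0$ in \eqref{eq:g} gives $g\ge b$. For $0<c<\infty$ the supremum is finite, and it is attained at some $s>0$ because $\phi'(0^+)>0$. This gives strict monotonicity. For $s>0$, concavity shows that $\rho\mapsto\phi(\rho)-\rho^2/(2\gamma(s))$ is maximal at $\rho=s$, which proves the last assertion.

ii. If $\gamma(s_2)\ge c$, the left-hand side is $b+\phi_0(s_2)$, and we use $b+\phi_0(s_1)\le\frac{s_1^2}{2c}+g(c)$. Otherwise $\hat c=c$ and $\phi_+'(s_2)\ge s_2/c$, so that
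$$\phi_0(s_2)-\phi_0(s_1)\ge\frac{(s_2-s_1)s_2}{c}\ge\frac{s_2^2-s_1^2}{2c}.$$

iii. For any law and any $c\ge\kappa>0$, restricting the supremum in \eqref{eq:g} to $s\ge\e$ lowers it by at most $\e^2/(2\kappa)$. Hence $g_n\to g$ uniformly on $[\kappa,\infty]$ for every $\kappa>0$. It suffices to let $\kappa_n$ decrease slowly enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} L. Ambrosio, \emph{Existence theory for a new class of variational problems}, Arch. Ration. Mech. Anal. \textbf{111} (1990).

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Ba} G. I. Barenblatt, \emph{The mathematical theory of equilibrium cracks in brittle fracture}, Adv. Appl. Mech. \textbf{7} (1962).

\bibitem{BCI} M. Bonacini, S. Conti, F. Iurlano, \emph{Cohesive fracture in 1D: quasi-static evolution and derivation from static phase-field models}, Arch. Ration. Mech. Anal. \textbf{239} (2021), arXiv:2004.11290.

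\bibitem{Bo} \'E. Bonhomme, \emph{Perfect plasticity versus damage: an unstable interaction between irreversibility and $\Gamma$-convergence through variational evolutions}, arXiv preprint, June 2023.

\bibitem{BFM} B. Bourdin, G. A. Francfort, J.-J. Marigo, \emph{The variational approach to fracture}, J. Elasticity \textbf{91} (2008).

\bibitem{CT} F. Cagnetti, R. Toader, \emph{Quasistatic crack evolution for a cohesive zone model with different response to loading and unloading: a Young measures approach}, ESAIM Control Optim. Calc. Var. \textbf{17} (2011).

\bibitem{CO} G. T. Camacho, M. Ortiz, \emph{Computational modelling of impact damage in brittle materials}, Int. J. Solids Struct. \textbf{33} (1996).

\bibitem{CF} V. Crismale, M. Friedrich, \emph{Quasistatic evolution of cohesive-type fracture}, arXiv:2607.02261 (2026).

\bibitem{CLO} V. Crismale, G. Lazzaroni, G. Orlando, \emph{Cohesive fracture with irreversibility: quasistatic evolution for a model subject to fatigue}, Math. Models Methods Appl. Sci. \textbf{28} (2018).

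\bibitem{DFT} G. Dal Maso, G. A. Francfort, R. Toader, \emph{Quasistatic crack growth in nonlinear elasticity}, Arch. Ration. Mech. Anal. \textbf{176} (2005).

\bibitem{DT} G. Dal Maso, R. Toader, \emph{A model for the quasi-static growth of brittle fractures: existence and approximation results}, Arch. Ration. Mech. Anal. \textbf{162} (2002).

\bibitem{DZ} G. Dal Maso, C. Zanini, \emph{Quasi-static crack growth for a cohesive zone model with prescribed crack path}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{137} (2007).

\bibitem{FG} G. A. Francfort, A. Garroni, \emph{A variational view of partial brittle damage evolution}, Arch. Ration. Mech. Anal. \textbf{182} (2006).

\bibitem{FL} G. A. Francfort, C. J. Larsen, \emph{Existence and convergence for quasi-static evolution in brittle fracture}, Comm. Pure Appl. Math. \textbf{56} (2003).

\bibitem{FM} G. A. Francfort, J.-J. Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids \textbf{46} (1998).

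\bibitem{GR} D. Geman, G. Reynolds, \emph{Constrained restoration and the recovery of discontinuities}, IEEE Trans. Pattern Anal. Mach. Intell. \textbf{14} (1992).

\bibitem{LY} A. Lasota, J. A. Yorke, \emph{The generic property of existence of solutions of differential equations in Banach space}, J. Differential Equations \textbf{13} (1973).

\bibitem{NS} M. Negri, R. Scala, \emph{A quasi-static evolution generated by local energy minimizers for an elastic material with a cohesive interface}, Nonlinear Anal. Real World Appl. \textbf{38} (2017).

\bibitem{NV} M. Negri, E. Vitali, \emph{Approximation and characterization of quasi-static $H^1$-evolutions for a cohesive interface with different loading-unloading regimes}, Interfaces Free Bound. \textbf{20} (2018).

\bibitem{OP} M. Ortiz, A. Pandolfi, \emph{Finite-deformation irreversible cohesive elements for three-dimensional crack-propagation analysis}, Int. J. Numer. Methods Engrg. \textbf{44} (1999).

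\end{thebibliography}

\end{document}
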